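\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Continuum percolation for Coulomb and Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Riesz gas on $\R^d$, point charges in a neutralizing background repel each other through the kernel of $(-\Delta)^{-\alpha/2}$; the case $\alpha=2$ is the Coulomb gas. A ball of radius $r$ is drawn around each charge. For all $d\geq2$, all $\alpha\in(0,2]$ and all temperatures, we prove that every infinite-volume limit of the periodic gas has a non-trivial percolation transition in $r$. We also prove that, for every $r$, the union of the balls and its complement each have at most one unbounded component. Both results hold for the Coulomb gas in a harmonic trap as well, and so extend to all temperatures and dimensions the theorems known for the Ginibre ensemble.
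\end{abstract}
{\footnotesize Keywords: continuum percolation; Coulomb gas; Riesz gas; phase transition; uniqueness\\
MSC numbers: 60K35, 60G55, 82B21, 82B43}

\section{Introduction and main results}

Fix an integer $d\geq2$ and real numbers $\alpha\in(0,2]$ and $\beta>0$. The \emph{Riesz gas} is a system of identical point charges in $\R^d$, one per unit volume, immersed in a uniform background of the opposite sign and held at inverse temperature $\beta$. The energy of two charges at distance $t$ is proportional to $t^{\alpha-d}$, or to $-\log t$ when $\alpha=d=2$, so it is never integrable at infinity. The choice $\alpha=2$ gives the \emph{Coulomb gas}, also called jellium or one-component plasma; see \cite{Lew} for a survey. Draw a ball of radius $r$ around every charge. We ask whether the balls form an unbounded cluster, and how many such clusters there can be.

For Poisson points the answers are classical \cite{MR}, and the existence of a transition is known for many Gibbs processes with short-range interactions \cite{St}. At one particular temperature the planar Coulomb gas is the Ginibre ensemble, which is determinantal. In that case the transition follows from the work of B{\l}aszczyszyn and Yogeshwaran \cite{BY}, and uniqueness was proved by Ghosh, Krishnapur and Peres \cite{GKP}. Both proofs use the determinantal structure.

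To our knowledge, the two questions have remained open for the Coulomb gas at every other temperature and in every other dimension. There are two obstacles. First, the available estimates, such as the local laws of \cite{AS}, show that one large hole is unlikely, whereas a contour argument has to control arbitrarily many holes at once, and no mixing property is available. Second, in the plane the charges outside a bounded set determine the number of charges inside it \cite{GP,Leb}, so a charge can be neither added nor removed.

We now define the model precisely. Let $L=(-\Delta)^{\alpha/2}$, and let $p_t$ be the probability density on $\R^d$ with Fourier transform $e^{-t|\xi|^\alpha}$. Given a large integer $N$, put $\ell=N^{1/d}$ and $\T=[-\ell/2,\ell/2)^d$. \emph{Periodic} will mean invariant under $\ell\Z^d$. The periodic Riesz potential is
\begin{equation}\label{defg}
g(x)=\int_0^\infty\Big(\sum_{z\in\ell\Z^d}p_t(x+z)-\frac1N\Big)\,dt .
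\end{equation}
It has mean zero and solves $Lg=\delta_0-1/N$ on the torus. Let $P_N$ be the probability measure on $\T^N$ with density proportional to $e^{-\beta H}$, where
\[
H(x_1,\dots,x_N)=\sum_{i<j}g(x_i-x_j),
\]
and let $X=\{x_1,\dots,x_N\}+\ell\Z^d$. We write $X(D)$ for the number of points of $X$ in $D$, and $B(y,R)$ for the open ball of centre $y$ and radius $R$.

Under $P_N$ the point process $X$ is stationary with intensity one, so these laws are tight in the vague topology. A \emph{Riesz gas} is any subsequential limit $P$ as $N\to\infty$. Every such limit is stationary. We do not assume that it is unique or ergodic.

The \emph{occupied set} $O_r$ is the union of the closed balls of radius $r$ centred at the points of $X$, and the \emph{vacant set} is $V_r=\R^d\setminus O_r$. The critical radius is
\[
r_c=\sup\{r\geq 0:\ P(O_r\mbox{ has an unbounded component})=0\}.
\]

\begin{theorem}\label{transition}
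There exist $0<r_-<r_+<\infty$, depending only on $d$, $\alpha$ and $\beta$, such that the following holds almost surely for every Riesz gas.
\begin{itemize}
\item[(i)] If $r\leq r_-$, all components of $O_r$ are bounded and $V_r$ has an unbounded component.
\item[(ii)] If $r\geq r_+$, all components of $V_r$ are bounded and $O_r$ has an unbounded component.
\end{itemize}
In particular, $0<r_c<\infty$.
\end{theorem}

The harder part is (ii). It rests on the next estimate, in which the positions of the balls are arbitrary.

\begin{proposition}\label{holes}
There exist $c,R_0>0$, depending only on $d$, $\alpha$ and $\beta$, such that for every Riesz gas, every $R\geq R_0$ and all disjoint balls $B(y_1,R),\dots,B(y_k,R)$,
\[
P\big(X(B(y_j,R))=0\mbox{ for all }j\big)\leq\exp(-cR^{d+\alpha}k).
\]
\end{proposition}

For $\alpha=2$, the power $R^{d+2}$ is the one predicted for a single hole by Jancovici, Lebowitz and Manificat \cite{JLM}. Our arguments do not show that the transition is sharp, or that $r_c$ is the same for all subsequential limits.

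Section 2 contains the proofs of Theorem \ref{transition} and Proposition \ref{holes}. Section 3 shows that $O_r$ and $V_r$ each have at most one unbounded component (Theorem \ref{unique}). Section 4 carries all of this over to the Coulomb gas in a harmonic trap (Theorem \ref{trap}).

\section{Phase transition for the Riesz gas}

Positive constants $c,C$ depend only on $d,\alpha,\beta$ and may change from line to line. A constant $C_\Lambda$ may also depend on the bounded set $\Lambda$. For $\alpha<2$ we use the representation
\begin{equation}\label{singular}
Lf(x)=c_{d,\alpha}\int_{\R^d}\frac{2f(x)-f(x+z)-f(x-z)}{|z|^{d+\alpha}}\,dz,\qquad c_{d,\alpha}>0 .
\end{equation}
All convolutions are taken over $\R^d$.

We shall need to place the gas in an external field. Call a function $W$ \emph{admissible} if it is smooth and periodic and $|LW|\leq1/2$. Let $P_N^W$ be the probability measure on $\T^N$ with density proportional to $\exp(-\beta H-\beta\sum_iW(x_i))$, and let $E_N^W$ be its expectation.

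\subsection{Proof of Theorem \ref{transition}}

Both bounds use the following standard form of the Peierls argument. Two sites of $\Z^d$ are $*$-adjacent if their distance in the supremum norm is one.

\begin{proposition}\label{peierls}
Suppose that the sites of $\Z^d$ are randomly declared good or bad, and that each finite set $S$ is entirely bad with probability at most $3^{-d\#S}$. Then, almost surely, all $*$-connected sets of bad sites are finite and there is an infinite nearest-neighbour path of good sites.
\end{proposition}

\begin{proof}
At most $(3^d-1)^n$ self-avoiding $*$-paths with $n$ sites start from a given site, which gives the first claim. In a coordinate plane, at most $n8^n$ $*$-circuits with $n$ sites surround the origin, and each is bad with probability at most $9^{-n}$. By the Borel--Cantelli lemma only finitely many of them are bad. If the plane contained no infinite good path, every square in it would be surrounded by a bad $*$-circuit, by planar duality \cite{Ke}. This gives the second claim.
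\end{proof}

\subsubsection{The lower bound: $r_c>0$}

We use the following lemma, which is proved in Section \ref{lemmas}.

\begin{lemma}\label{density}
There are constants $c,C,C_1$ such that, for all large $N$ and all admissible $W$:
\begin{itemize}
\item[(a)] $E_N^W\,e^{cX(B(y,1))}\leq C$ for every $y$;
\item[(b)] for all $k$ and all measurable $f_1,\dots,f_k\geq0$,
\[
E_N^W\sum_{i_1,\dots,i_k\ \mathrm{distinct}}\ \prod_{l=1}^kf_l(x_{i_l})\leq C_1^k\prod_{l=1}^k\int_\T f_l .
\]
\end{itemize}
\end{lemma}

The number of points in a bounded open set is lower semicontinuous in the vague topology. Hence (a) also holds under $P$. For the same reason, (b) implies that for disjoint bounded open sets $D_1,\dots,D_k$,
\begin{equation}\label{occupiedsets}
P\big(X(D_l)\geq1\mbox{ for all }l\big)\leq\prod_{l=1}^kC_1|D_l| .
\end{equation}

Declare $z\in\Z^d$ bad if the cube $rz+[0,r]^d$ meets $O_r$. In that case the concentric open cube of side $4r$ contains a point of $X$. These larger cubes are disjoint for sites in the same class modulo $4\Z^d$, and any finite set $S$ has at least $4^{-d}\#S$ sites in one class. By (\ref{occupiedsets}), the hypothesis of Proposition \ref{peierls} holds for a small value $r=r_-$.

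The cubes met by one component of $O_{r_-}$ form a $*$-connected bad set, and good cubes are contained in $V_{r_-}$. This proves (i) for $r=r_-$, and for smaller $r$ by monotonicity.

\subsubsection{The upper bound: $r_c<\infty$}

Fix a smooth radial probability density $\eta$ supported in $B(0,1)$. The total potential, its smoothed version and the smoothed density of charges are
\[
\Phi=W+\sum_{j=1}^Ng(\cdot-x_j),\qquad u=\eta*\Phi,\qquad \nu=\sum_{x\in X}\eta(\cdot-x).
\]
If $W$ is admissible, then
\begin{equation}\label{poisson}
Lu=\nu-\mu,\qquad\mbox{where }\ \mu=1-\eta*LW\in[1/2,3/2].
\end{equation}
So the field only modifies the background. The next lemma, also proved in Section \ref{lemmas}, says that the gas screens every such modification.

\begin{lemma}\label{potential}
For all large $N$, all admissible $W$ and all $y,y'\in\R^d$,
\[
\big|E_N^Wu(y)-E_N^Wu(y')\big|\leq C(1+|y-y'|)^{\alpha/2}.
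\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{holes}]
Let $\chi\geq0$ be a smooth non-zero function supported in $B(0,1/2)$, let $R\geq3$, and put
\[
\varphi_j(x)=R^\alpha\chi\big((x-y_j)/R\big).
\]
Take $N$ so large that the $k$ balls lie in $\T$, and let $\varphi$ be the periodic extension of $\sum_j\varphi_j$. Splitting the integral (\ref{singular}) at $|z|=R$ and using that the supports are disjoint, we get
\[
|L\varphi|\leq C\big(R^{-\alpha}\|\varphi\|_\infty+R^{2-\alpha}\|\nabla^2\varphi\|_\infty\big)\leq C\big(\|\chi\|_\infty+\|\nabla^2\chi\|_\infty\big).
\]
The same bound is immediate for $\alpha=2$. Fix $\chi$ so small that the right-hand side is at most $1/2$, and put $W=\eta*\varphi$. Then $tW$ is admissible for every $t\in[0,1]$, and
\begin{equation}\label{tilt}
\log E_N\,e^{-\beta\sum_iW(x_i)}=-\beta\int_0^1E_N^{tW}\Big[\sum_iW(x_i)\Big]\,dt .
\end{equation}

Let $u$ and $\mu$ correspond to the field $tW$. By (\ref{poisson}), the symmetry of $L$ and the identity $\int L\varphi_j=0$,
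\[
\sum_iW(x_i)=\sum_j\int_{\R^d}\varphi_j\nu=\sum_j\Big(\int_{\R^d}\varphi_j\mu+\int_{\R^d}L\varphi_j(y)\,\big(u(y)-u(y_j)\big)\,dy\Big).
\]
The first integral in the bracket is at least $cR^{d+\alpha}$. For the second, note that $L\varphi_j(y)=(L\chi)((y-y_j)/R)$ and $|L\chi(z)|\leq C(1+|z|)^{-d-\alpha}$. By Lemma \ref{potential}, its expectation is at most $CR^{d+\alpha/2}$ in absolute value. So, for $R$ larger than some $R_0$, Equation (\ref{tilt}) gives
\[
E_N\exp\Big(-\beta\sum_{x\in X}\sum_{j}\eta*\varphi_j(x)\Big)\leq\exp(-cR^{d+\alpha}k).
\]
The integrand is a bounded continuous function of $X$ that does not depend on $N$, so the bound also holds under $P$. The integrand equals one when the $k$ balls are empty.
\end{proof}

Now declare $z\in\Z^d$ bad if $B(2Rz,R)$ contains no point of $X$. By Proposition \ref{holes}, the hypothesis of Proposition \ref{peierls} holds for a large fixed $R$. If $r\geq r_+:=2R\sqrt d$, the cube $2Rz+[-R,R]^d$ of every good site is contained in $O_r$. Thus $O_r$ has an unbounded component, and the cubes met by one component of $V_r$ form a $*$-connected bad set, which is finite. This proves (ii) and completes the proof of Theorem \ref{transition}.

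\subsection{Proof of Lemmas}\label{lemmas}

\subsubsection{A smoothing kernel}

Let $\tau,\tau'$ be independent, each distributed as one plus a standard exponential variable, and let $\mathbf E$ denote the average over them. Put
\[
q=\mathbf E\,p_\tau,\qquad \lambda(z)=\log(2+|z|).
\]
The function $q$ is a smooth even probability density. By scaling, $\int p_t(z)|z|^{\alpha/2}dz=C\sqrt t$, so $\int q(z)|z|^{\alpha/2}dz<\infty$. We need four further facts.

\medskip
\noindent\textbf{(K1)} \emph{There is $a\in(0,1)$ such that $q(z')\geq a\,q(z)$ whenever $|z-z'|\leq1$. In particular $q\leq a^{-1}\eta*q$, and $q*f(x)\leq a^{-1}q*f(y)$ if $f\geq0$ and $|x-y|\leq1$.}

It suffices to show that $p_{t+1}(z')\geq c\,p_t(z)$ for $t\geq1$. For $\alpha=2$ this follows from $|z'|^2/(t+1)\leq|z|^2/t+1$. For $\alpha<2$ it follows from the fact that $p_t(z)$ lies between two constant multiples of $t(t^{1/\alpha}+|z|)^{-d-\alpha}$, see \cite{BG}.

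\medskip
\noindent\textbf{(K2)} \emph{The function $G=q*q*g$ satisfies $G=g-h+4/N$, where $h\geq0$, $\int_\T h=4$, and $h(z)\geq c_1>0$ for $|z|\leq2$.}

This follows from (\ref{defg}) and the semigroup property, with $h$ the periodization of $\mathbf E\int_0^{\tau+\tau'}p_s\,ds$. Note that $\tau+\tau'\geq2$ and $\mathbf E(\tau+\tau')=4$.

\medskip
\noindent\textbf{(K3)} \emph{$|G(z)-G(0)|\leq C\lambda(z)$ for all $z$.}

Indeed, summing over the non-zero $\xi\in(2\pi/\ell)\Z^d$,
\[
G(0)-G(z)=\frac1N\sum_{\xi}\hat q(\xi)^2|\xi|^{-\alpha}\big(1-\cos(\xi\cdot z)\big),\qquad 0\leq\hat q(\xi)\leq e^{-|\xi|^\alpha}.
\]
For $j\in\Z$, at most $CN2^{jd}$ of these frequencies satisfy $2^{j}\leq|\xi|<2^{j+1}$. Together they contribute at most $C2^{j(d-\alpha)}e^{-2^{j\alpha}}\min(1,4^j|z|^2)$. Since $d\geq\alpha$, the sum over $j$ is at most $C\lambda(z)$.

\medskip
\noindent\textbf{(K4)} \emph{There are functions $b_1,b_2$ on $\R^d$, independent of $N$, with $\int|b_i|\lambda<\infty$, such that every smooth periodic $f$ satisfies}
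\[
f-q*f=b_1*Lf,\qquad \eta*f-f=b_2*Lf .
\]

Take $b_1=\mathbf E\int_0^\tau p_s\,ds$. For $\alpha=2$ take $b_2=\eta*\Gamma-\Gamma$, where $\Gamma$ is the fundamental solution of $-\Delta$. This function is locally integrable and, by Newton's theorem, vanishes outside $B(0,1)$. For $\alpha<2$ take $b_2=\int_0^\infty(\eta*p_t-p_t)\,dt$. In each case the identity is checked on Fourier coefficients, and only the integrability of the last kernel needs an argument.

For $t\leq1$ we have $\int|\eta*p_t-p_t|\lambda\leq C$. For $t\geq1$, Taylor's formula, the symmetry of $\eta$ and scaling give
\[
\int|\eta*p_t-p_t|\,\lambda\leq C\int|\nabla^2p_t|\,\lambda\leq Ct^{-2/\alpha}\log(2+t)\int|\nabla^2p_1|\,\lambda ,
\]
which is integrable in $t$ because $\alpha<2$. The last integral is finite because $p_1$ is the average of the heat kernel at a random time $T$ with Laplace transform $e^{-s^{\alpha/2}}$, and $1/T$ has finite mean $\int_0^\infty e^{-s^{\alpha/2}}ds$.

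\medskip
Finally, let $\Phi_i=W+\sum_{j\neq i}g(\cdot-x_j)$ be the potential felt by the $i$-th charge. Under $P_N^W$, given all the other charges, $x_i$ has density proportional to $e^{-\beta\Phi_i}$. An admissible $W$ satisfies $|p_t*W-W|\leq t/2$, so (K2) gives
\begin{equation}\label{super}
q*q*\Phi_i\leq\Phi_i-\sum_{j\neq i}h(\cdot-x_j)+6 .
\end{equation}

\subsubsection{Proof of Lemma \ref{density}}

The argument is a version of the isotropic averaging of Thoma \cite{Th1}, who proved bounds of this type for the Coulomb gas.

Condition on the positions of some, possibly none, of the charges, and call the others \emph{free}. In this proof $E$ is the conditional expectation, and sums over $i$ run over the free charges. By (\ref{super}) and Jensen's inequality,
\[
e^{-\beta\Phi_i}\,e^{\beta\sum_{j\neq i}h(\cdot-x_j)}\leq e^{6\beta}\,q*q*e^{-\beta\Phi_i}.
\]
Multiply by a periodic $f\geq0$, integrate over $\T$, and divide by $\int_\T e^{-\beta\Phi_i}$. After averaging over the other charges and summing over $i$, we obtain
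\begin{equation}\label{average}
E\sum_if(x_i)\,e^{\beta\sum_{j\neq i}h(x_i-x_j)}\leq e^{6\beta}\,E\sum_i(q*q*f)(x_i).
\end{equation}

Let $n(y)$ be the number of free charges in $B(y,1)+\ell\Z^d$, and let $M=\sup_yEn(y)\leq N$. Take for $f$ the indicator function of that set. By (K2),
\begin{equation}\label{crowd}
E\big[n(y)\,e^{\beta c_1(n(y)-1)}\big]\leq e^{6\beta}M .
\end{equation}
Apply Jensen's inequality on the left and take the supremum over $y$. This gives $Me^{\beta c_1(M-1)}\leq e^{6\beta}M$, so $M\leq1+6/c_1$. Inserting this in (\ref{crowd}), with no conditioning, proves (a).

Next, drop the exponential factor on the left of (\ref{average}) and use $q\leq a^{-1}\eta*q$:
\[
E\sum_if(x_i)\leq e^{6\beta}a^{-1}\|\eta\|_\infty\int_\T(q*q*f)(y)\,En(y)\,dy\leq C_1\int_\T f .
\]
This holds whichever charges were conditioned on. So (b) follows by induction on $k$, conditioning on $x_{i_1},\dots,x_{i_{k-1}}$ and summing over $i_k$. \qed

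\subsubsection{Proof of Lemma \ref{potential}}

A translate of an admissible field is admissible, and the roles of $y$ and $y'$ can be exchanged. So it is enough to bound $E[u(y)-u(0)]$ from above, where $E=E_N^W$.

We first show that the potential at a charge cannot be much larger than at the origin, since otherwise the charge would move there. A maximum principle then extends the bound from the charges to all of space. Maximum principles were used for related purposes by Dahlberg \cite{Da}, for Fekete points, and by Thoma \cite{Th2}, for the Coulomb gas.

\medskip
\noindent\emph{Step 1: moving one charge.} Put $A_i=\Phi_i(x_i)-\eta*\Phi_i(0)$. For $f\geq0$, Jensen's inequality gives
\[
E\big[f(x_i)e^{\beta A_i}\,\big|\,(x_j)_{j\neq i}\big]=\frac{e^{-\beta\,\eta*\Phi_i(0)}}{\int_\T e^{-\beta\Phi_i}}\int_\T f\leq E\big[\eta(x_i)\,\big|\,(x_j)_{j\neq i}\big]\int_\T f .
\]
Summing over $i$ and using Lemma \ref{density}(b),
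\begin{equation}\label{move}
E\sum_if(x_i)e^{\beta A_i}\leq C_1\int_\T f .
\end{equation}

Let $\Theta$ be the smallest number in $[1,\infty)$ such that
\[
A_i\leq\Theta\lambda(x_i)\ \mbox{ for all }i,\qquad\nu(y)\leq\Theta\lambda(y)\ \mbox{ for all }y\in\R^d .
\]
Let $t$ be large. By (\ref{move}) with $f(x)=(2+|x|)^{-d-1}$, the probability that $A_i>t\lambda(x_i)$ for some $i$ is at most $C2^{-\beta t}$. By Lemma \ref{density}(a) and a union bound over unit cubes, the probability that $\nu(y)>t\lambda(y)$ for some $y$ is at most $C\sum_{z\in\Z^d}(2+|z|)^{-ct}$. Hence
\begin{equation}\label{theta}
P_N^W(\Theta>t)\leq Ce^{-ct}.
\end{equation}

\medskip
\noindent\emph{Step 2: comparing smoothings.} Put $U=q*\Phi$. Then
\[
LU=\sum_{x\in X}q(\cdot-x)-1+q*LW ,
\]
and by (K1) the sum is at most $a^{-1}q*\nu$. Since $\log2\leq\lambda(y-z)\leq\lambda(y)+\lambda(z)$, a bound of the form $C\Theta\lambda$ is preserved, up to the constant, by convolution with $q$, $b_1$ or $b_2$. Together with (\ref{poisson}) this gives $|Lu|+|LU|\leq C\Theta\lambda$.

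By (K4), $u-q*u=b_1*Lu$ and $q*u-U=\eta*U-U=b_2*LU$. Both differences are therefore bounded by $C\Theta\lambda$, and so is their sum $u-U$. Convolving this last bound with $q$, we get
\begin{equation}\label{errors}
|u-q*u|+|q*u-q*U|\leq C\Theta\lambda .
\end{equation}

\medskip
\noindent\emph{Step 3: the potential at a charge.} Let $x\in x_i+\ell\Z^d$, and note that $|x|\geq|x_i|$. By (\ref{super}),
\[
q*U(x)=q*q*\Phi_i(x_i)+G(0)\leq\Phi_i(x_i)+6+G(0).
\]
By (K2) we have $g\geq G-4/N$, so (K3) gives
\[
u(0)=\eta*\Phi_i(0)+\eta*g(x)\geq\eta*\Phi_i(0)+G(0)-C\lambda(x).
\]
Subtracting, $q*U(x)-u(0)\leq A_i+C\lambda(x)$. By (\ref{errors}) and the definition of $\Theta$,
\begin{equation}\label{atcharge}
q*u(x)-u(0)\leq C\Theta\lambda(x)\qquad\mbox{for all }x\in X .
\end{equation}

\medskip
\noindent\emph{Step 4: the maximum principle.} Let $\psi(y)=\varepsilon(1+|y|^2)^{\alpha/4}$. This function satisfies $|\psi(y+z)-\psi(y)|\leq\varepsilon|z|^{\alpha/2}$ and $|\nabla^2\psi|\leq C\varepsilon$. So we can fix $\varepsilon>0$, depending only on $d$ and $\alpha$, such that $|L\psi|\leq1/4$. We also have $|q*\psi-\psi|\leq C$.

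Since $u$ is bounded, $u-\psi$ attains its maximum $m^*$ at some $y^*\in\R^d$. At that point $L(u-\psi)\geq0$, so (\ref{poisson}) gives
\[
\nu(y^*)\geq\mu(y^*)+L\psi(y^*)\geq1/4 .
\]
Therefore some $x\in X$ satisfies $|x-y^*|\leq1$.

The function $f=m^*-u+\psi$ is non-negative and vanishes at $y^*$. By (K1) and (\ref{errors}),
\[
a\,q*f(x)\leq q*f(y^*)=(u-q*u)(y^*)+(q*\psi-\psi)(y^*)\leq C\Theta\lambda(x).
\]
Since $m^*=q*f(x)+q*u(x)-q*\psi(x)$, Inequality (\ref{atcharge}) yields
\begin{equation}\label{atmax}
m^*-u(0)\leq C\Theta\lambda(x)-\psi(x).
\end{equation}
As $\lambda\leq C\sqrt\psi$, the right-hand side is at most $Y:=C\Theta^2$. By (\ref{theta}),
\begin{equation}\label{global}
u(y)-u(0)\leq Y+\psi(y)\ \mbox{ for all }y\in\R^d,\qquad EY^2\leq C .
\end{equation}
Taking expectations proves the lemma. \qed

\medskip
We record one consequence for Section 3. By (\ref{global}), the function $f_0=Y+\psi+u(0)-u$ is non-negative. For $x$ in a bounded set $\Lambda$, repeated use of (K1), followed by (\ref{errors}), gives
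\[
0\leq q*f_0(x)\leq C_\Lambda\,q*f_0(0)\leq C_\Lambda(Y+\Theta).
\]
So the oscillation of $q*u$ on $\Lambda$, that is, its supremum minus its infimum, is at most $C_\Lambda(Y+\Theta)$. By (\ref{errors}) the same holds for $q*U$, and thus
\begin{equation}\label{oscillation}
E_N^W\Big[\big(\osc_\Lambda\,q*q*\Phi\big)^2\Big]\leq C_\Lambda .
\end{equation}

\section{Uniqueness of the unbounded component}

The usual proof of uniqueness has two parts. Newman and Schulman \cite{NS} rule out a finite number of infinite clusters greater than one, and Burton and Keane \cite{BK} rule out infinitely many. Meester and Roy adapted this scheme to the occupied and vacant sets of Poisson balls \cite{MR}. It requires that points can be added to, or removed from, a bounded region. For $\alpha<1$, Dereudre and Vasseur \cite{DV} constructed a Riesz gas that allows this, but for the planar Coulomb gas it is impossible.

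Several ways around the lack of insertion tolerance are known; see \cite{PS} for a recent one. We borrow two devices. As in \cite{GKP}, we move points instead of creating them. As in the work of de Lima, Sanchis, dos Santos, Sidoravicius and Teodoro on constrained-degree percolation \cite{LSSST}, we merge clusters by forcing the whole boundary of a box into the random set while keeping all connections outside the box. In \cite{GKP} the freedom to move points comes from a description of the conditional laws of the Ginibre ensemble. Here it comes from an entropy bound.

\begin{theorem}\label{unique}
For every Riesz gas and every $r>0$, almost surely $O_r$ has at most one unbounded component and $V_r$ has at most one unbounded component.
\end{theorem}

Given a box $\Lambda$, let $X'$ be obtained from $X$ as follows. Each point of $X$ in $\Lambda$, independently, stays where it is with probability $1/2$ and otherwise moves to a uniform position in $\Lambda$.

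\begin{lemma}\label{resample}
If $X$ has law $P$, the law of $X'$ is absolutely continuous with respect to $P$.
\end{lemma}

\begin{proof}
Let $Q$ be the law obtained from $P$ by moving \emph{all} the points in $\Lambda$ to independent uniform positions in $\Lambda$. The operation $X\mapsto X'$ preserves $Q$. It is therefore enough to prove that $P$ and $Q$ have the same null sets.

Take $N$ with $\Lambda\subset\T$ and let $W=0$. Put $I=\{i:x_i\in\Lambda\}$ and $n=\#I$. Let $\tilde x_i$ be independent and uniform in $\Lambda$ for $i\in I$, let $\tilde x_i=x_i$ otherwise, and let $Q_N$ be the law of $(\tilde x_i)$. The measures $P_N$ and $Q_N$ agree on the $\sigma$-algebra generated by $I$ and $(x_j)_{j\notin I}$, and $\log(dQ_N/dP_N)-\beta H$ is measurable with respect to it. Hence the relative entropies satisfy
\begin{equation}\label{entropy}
\Ent(Q_N|P_N)+\Ent(P_N|Q_N)=\beta\,E\big[H(\tilde x)-H(x)\big].
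\end{equation}

By (K2), up to an additive constant,
\[
H=\frac12\sum_{i,j}G(x_i-x_j)+\sum_{i<j}h(x_i-x_j).
\]
Put $\sigma=\sum_{i\in I}(\delta_{\tilde x_i}-\delta_{x_i})$. The first term of $H$ changes by
\begin{equation}\label{longrange}
\int q*q*\Phi\,d\sigma+\frac12\iint G(y-z)\,d\sigma(y)\,d\sigma(z).
\end{equation}
Since $\sigma$ has total mass zero, (K3) bounds this by $n\osc_\Lambda q*q*\Phi+C_\Lambda n^2$. The expectation of this bound is at most $C_\Lambda$, by (\ref{oscillation}) and Lemma \ref{density}.

Since $h\geq0$, the second term of $H$ increases by at most $\sum_{i\in I}\sum_{j\neq i}h(\tilde x_i-\tilde x_j)$. Let $f=|\Lambda|^{-1}h*1_\Lambda$, so that $\int_\T f=4$ and $f\leq4/|\Lambda|$. Separating the cases $j\in I$ and $j\notin I$, and using Lemma \ref{density}, we bound the expected increase by
\[
\frac{4}{|\Lambda|}En^2+E\sum_{i\neq j}1_\Lambda(x_i)f(x_j)\leq C_\Lambda .
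\]

Thus both entropies in (\ref{entropy}) are bounded uniformly in $N$. They can only decrease when we pass from the labelled charges to the periodic point processes. By stationarity there is $P$-a.s.\ no point on $\partial\Lambda$, so $Q_N\to Q$ along the subsequence on which $P_N\to P$. Relative entropy is jointly lower semicontinuous under weak convergence. Hence $\Ent(Q|P)$ and $\Ent(P|Q)$ are finite, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $S(X)$ stand for either $O_r$ or $V_r$, and let $K(X)$ be its number of unbounded components. After some preparation, we exclude first $K=2$ and then $3\leq K\leq\infty$.

We describe $S(X)$ by a graph $\mathcal G(X)$. Its vertices are called \emph{pieces}, and each piece has a \emph{location} in $\Z^d$. For $O_r$, the pieces are the balls, each located at the integer part of its centre. For $V_r$, the pieces located at $z$ are the components of $V_r\cap(z+(-1,1)^d)$. Two pieces are adjacent if they intersect, so adjacent pieces have locations at bounded distance.

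By a theorem of Warren \cite{Wa}, a subset of $\R^d$ defined by $s\geq d$ strict polynomial inequalities of degree at most two has at most $Cs^d$ components. Since Lemma \ref{density}(a) holds under $P$, in both cases the expected number of pieces at one location is finite. So $\mathcal G(X)$ is locally finite, its law is invariant under $\Z^d$, and its infinite components correspond to the unbounded components of $S(X)$.

For an integer $m\geq r+2$, put $\Lambda_m=[-m,m]^d$ and form $X'$ using the box $\Lambda=\Lambda_{2m}$. Choose a set of $n_m=O(m^{d-1})$ points of $\partial\Lambda_m$ such that every point of $\partial\Lambda_m$ is within distance $r/2$ of one of them. We claim that if $X(\Lambda_{m-r})\geq n_m$, then with positive probability given $X$,
\begin{equation}\label{shell}
\partial\Lambda_m\cup\big(S(X)\setminus\Lambda_m\big)\subset S(X').
\end{equation}
For $O_r$, this happens if the points that move are exactly those in $\Lambda_{m-r}$ and each of the $n_m$ chosen points has one of them land within distance $r/2$. For $V_r$, it happens if the points that move are exactly those within distance $r$ of $\partial\Lambda_m$ and all of them land in the interior of $\Lambda_{m-r}$.

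The condition on the number of points holds for large $m$. Indeed, by the ergodic theorem $X(\Lambda_{m-r})/|\Lambda_{m-r}|$ converges almost surely to the conditional intensity given the invariant $\sigma$-algebra, and $X$ is almost surely empty on the event that this limit vanishes. If $K\geq2$ then $X$ is not empty. Therefore
\begin{equation}\label{enough}
\mbox{a.s.\ on }\{K\geq2\},\qquad X(\Lambda_{m-r})\geq n_m\ \mbox{ for all large }m .
\end{equation}

Let $\mathcal F$ be the subgraph formed by the pieces located outside $\Lambda_{4m}$. It is the same for $X$ and $X'$. By local finiteness, every infinite component of $\mathcal G(X)$ or $\mathcal G(X')$ contains an infinite component of $\mathcal F$. On the event (\ref{shell}) we have the following property.
\begin{itemize}
\item[($\star$)] If a component of $\mathcal F$ lies in a component of $S(X)$ that meets $\Lambda_m$, then it lies in the component of $S(X')$ that contains the connected set $\partial\Lambda_m$.
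\end{itemize}
To see this, follow a path in $S(X)$ from that component of $\mathcal F$ towards $\Lambda_m$, and stop it when it first reaches $\partial\Lambda_m$. By (\ref{shell}), the stopped path lies in $S(X')$.

\begin{proposition}\label{two}
$P(K=2)=0$.
\end{proposition}

\begin{proof}
Let $A=\{K=2\}$ and suppose that $P(A)>0$. By (\ref{enough}) we can fix $m$ such that, with positive probability, $A$ occurs, both unbounded components meet $\Lambda_m$, and (\ref{shell}) holds. On this event ($\star$) gives $K(X')=1$.

Choose events $A_j$ that depend on bounded regions and satisfy $P(A\triangle A_j)\leq2^{-j}$. Since $A$ and $P$ are translation invariant, we may translate each $A_j$ so that its region misses $\Lambda_{2m}$. Then $A^*=\limsup_jA_j$ depends only on the points outside $\Lambda_{2m}$, and $P(A\triangle A^*)=0$. By Lemma \ref{resample}, almost surely neither $X$ nor $X'$ belongs to $A\triangle A^*$. Since $X\in A^*$ if and only if $X'\in A^*$, it follows that $K(X')=2$ almost surely on $\{K(X)=2\}$. This is a contradiction.
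\end{proof}

\begin{proposition}\label{three}
$P(K\geq3)=0$.
\end{proposition}

\begin{proof}
Call a finite connected set of vertices of a graph a \emph{fork} if its removal splits its component into parts of which at least three are infinite.

Suppose that $P(K\geq3)>0$. By (\ref{enough}) we can fix $m$ such that, with positive probability, three unbounded components of $S(X)$ meet $\Lambda_m$ and (\ref{shell}) holds. By ($\star$), three distinct infinite components of $\mathcal F$ then lie in one component of $\mathcal G(X')$. Any finite connected subset of this component that contains all its pieces located in $\Lambda_{4m}$ is a fork. By Lemma \ref{resample}, $\mathcal G(X)$ also contains a fork with positive probability. So there are an integer $b$ and $\delta>0$ such that, with probability $\delta$, some fork of $\mathcal G(X)$ is located entirely in $[0,b)^d$.

We conclude with the counting argument of \cite{BK}. Tile $[0,bM)^d$ by $M^d$ translates of $[0,b)^d$. Choose one fork in each tile that contains one, and contract it to a single vertex. The chosen forks are disjoint and connected, so each new vertex is a fork of the contracted graph. Let $D$ be the set of vertices located in $[0,bM)^d$, including the new ones, and let $\partial D$ be the set of the other vertices adjacent to $D$.

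Take a spanning tree of each component of the graph formed by the edges that touch $D$, and repeatedly delete the leaves that belong to $D$. Each new vertex is joined through $D$ to three vertices of $\partial D$ that it separates from one another. It therefore survives the deletions with degree at least three. In a finite forest there are at least as many leaves as vertices of degree at least three, so the number of new vertices is at most $\#\partial D$. Taking expectations gives $\delta M^d\leq E\,\#\partial D=O(M^{d-1})$, which is false for large $M$.
\end{proof}

Propositions \ref{two} and \ref{three} show that $K\leq1$ almost surely.
\end{proof}

\section{The Coulomb gas in a harmonic trap}

In this section $\alpha=2$, and $\Gamma$ is again the fundamental solution of $-\Delta$. Consider $N$ charges in $\R^d$ with density proportional to $e^{-\beta H}$, where now
\[
H=\sum_{i<j}\Gamma(x_i-x_j)+\sum_i\frac{|x_i|^2}{2d}.
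\]
Let $\Sigma$ be the ball of volume $N$ centred at the origin, and let $o$ be an independent uniform point of $\Sigma$. A \emph{trapped Coulomb gas} is any subsequential limit in law of $\{x_1-o,\dots,x_N-o\}$. Tightness follows from the version of Lemma \ref{density} below. Every limit is stationary, because a fixed translation changes the law of $o$ by an amount that tends to zero in total variation. For $d=2$ and $\beta=4\pi$, the limit is the Ginibre point process.

\begin{theorem}\label{trap}
For all $d\geq2$ and $\beta>0$, Theorems \ref{transition} and \ref{unique} and Proposition \ref{holes} hold for every trapped Coulomb gas.
\end{theorem}

\begin{proof}
We go through the finite-volume estimates, with $\R^d$ in place of $\T$ and $X=\{x_1,\dots,x_N\}$. A function $W$ is now admissible if it is smooth and supported in $\Sigma$ and $|\Delta W|\leq1/2$.

Put $w=-\Gamma*1_\Sigma$. The function $|x|^2/(2d)-w$ is radial, subharmonic in $\R^d$ and harmonic in $\Sigma$. So it equals a constant plus a function $\zeta\geq0$ that vanishes on $\Sigma$. Define
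\[
\Phi=W+w+\sum_j\Gamma(\cdot-x_j),\qquad\Phi_i=\Phi-\Gamma(\cdot-x_i),
\]
and define $u$, $U$ and $A_i$ from these as before. Given the other charges, $x_i$ has density proportional to $e^{-\beta(\Phi_i+\zeta)}$.

Fact (K2) becomes $G=q*q*\Gamma=\Gamma-h$, with $h=\mathbf E\int_0^{\tau+\tau'}p_s\,ds$, and (K3) follows directly from this formula. The identities in (K4) hold for all bounded smooth functions with bounded derivatives, in particular for $u$ and $U$. The Laplacians of $w$ and $w+\zeta$ take values in $[0,1]$, so (\ref{super}) holds both for $\Phi_i$ and for $\Phi_i+\zeta$. The proof of Lemma \ref{density} therefore applies, with $\Phi_i+\zeta$ in place of $\Phi_i$.

Let $\rho=(\log N)^2$, and call $y$ \emph{deep} if $B(y,\rho+1)\subset\Sigma$. We repeat the proof of Lemma \ref{potential} in coordinates centred at a deep point. Equation (\ref{poisson}) now holds with $\mu=\eta*(1_\Sigma+\Delta W)$. This function takes values in $[0,3/2]$ and is at least $1/2$ on $B(0,\rho)$. Inequality (\ref{move}) remains true, because $\zeta\geq0$ and $\zeta=0$ on the support of $\eta$. Steps 2 and 3 are unchanged, except that the term $1$ in $LU$ becomes $q*1_\Sigma$.

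For Step 4, we first show that $u$ has a global maximum within distance one of a charge. The total charge is zero, so $u$ tends to zero at infinity and has mean zero on all large spheres. Hence its supremum is attained. Near a point at distance more than one from all charges, $u$ is subharmonic, so it is locally constant if that point is a global maximum. If all global maxima were of this kind, they would form a set that is both open and closed. This set would be $\R^d$, which contains the charges, a contradiction.

Now replace $\psi$ by $\tilde\psi=\min(\psi,\varepsilon\sqrt{1+\rho^2})$. The function $u-\tilde\psi$ is the larger of two functions that attain their maxima, so it has a maximum point $y^*$. If $|y^*|<\rho$, then $\nu(y^*)\geq1/4$ as before. Otherwise $y^*$ is a global maximum of $u$, and every global maximum of $u$ also maximizes $u-\tilde\psi$. In both cases we may take $y^*$ within distance one of a charge $x$. As $|q*\tilde\psi-\tilde\psi|\leq C$, we obtain (\ref{atmax}) with $\tilde\psi$ in place of $\psi$.

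Put $\Theta'=\max_j\lambda(x_j)/\sqrt\rho$. The right-hand side of (\ref{atmax}) is at most $C\Theta^2$ if $|x|\leq\rho$, and at most $C\Theta\Theta'\sqrt\rho-\varepsilon\rho\leq C(\Theta\Theta')^2$ otherwise. So (\ref{global}) holds with $Y=C\Theta^2(1+\Theta')^2$, provided that the moments of $\Theta'$ are bounded.

To check this, return for a moment to the original coordinates. The maximum principle gives $|W|\leq N^C$, and $\Gamma(y-z)\geq-|y|-|z|$. Hence
\[
H+\sum_iW(x_i)\geq\frac1{4d}\sum_i|x_i|^2-N^C .
\]
By Jensen's inequality on $[0,1]^{dN}$, the partition function is at least $e^{-N^C}$. Therefore $E\exp(\frac{\beta}{8d}\sum_i|x_i|^2)\leq e^{N^C}$, and so $E\sum_i|x_i|^2\leq N^C$. A bound of the same form holds in the shifted coordinates. By Markov's inequality, $\Theta'>t$ with probability at most $N^{C-t}$, as required.

We have proved Lemma \ref{potential} for deep $y,y'$, and (\ref{oscillation}) for the translates of $\Lambda$ by deep points. With probability tending to one, all points within any fixed distance of $o$ are deep, so we may condition on this event without changing the limit.

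The proof of Proposition \ref{holes} now applies for each such $o$, because $\Delta\varphi_j$ is supported in the $j$-th ball. In the proof of Lemma \ref{resample}, the trap adds $\int w\,d\sigma$ to the change of energy, while (\ref{longrange}) accounts for $\int q*q*w\,d\sigma$. Since $|q*q*w-w|\leq4$, the two differ by at most $8n$, and the entropy bound still holds. All these bounds are uniform in $o$, so they survive averaging over $o$; for the entropies this follows from convexity. The remaining arguments concern only the limiting process and need no change.
\end{proof}

\end{document}
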